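# Transmission, trapping and phase memory of linear wavepackets in rarefaction waves and dispersive shock waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The passage of a linear wavepacket through a rarefaction wave or a dispersive shock wave (DSW) of the Korteweg–de Vries (KdV) equation has so far been described by formal modulation theories. Here the KdV equation linearised about an evolving step is solved exactly. Its modulation limit is established for every non-critical wavenumber, uniformly across the edges of the hydrodynamic state and without a mean field approximation. This proves the transmission condition, amplitude conservation, phase shift and hydrodynamic reciprocity predicted by Congy, El and Hoefer. For a packet trapped in a DSW, the mean field prediction is shown to fail. Instead of returning to the harmonic edge, the packet approaches an interior ray and is amplified in proportion to time. It ends as a permanent displacement of the DSW crests, given by an Abel transform of the initial data. Smooth, compactly supported linear perturbations of the DSW remain bounded, but their $L^2$ norm can grow at least like $t^{1/2}$.

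## 1. Introduction

Short waves riding on a current are classically described by conservation laws for wavenumber and wave action (Whitham 1965; Bretherton & Garrett 1968). This description requires the current to vary little over one wavelength. A rarefaction wave (RW) meets the requirement. A DSW, or undular bore, does not, since its crests may be spaced as closely as those of the waves crossing it.

Congy, El & Hoefer (2019), hereafter CEH, studied both situations for the KdV equation
$$u_t+uu_x+u_{xxx}=0. \tag{1.1}$$
They replaced the DSW by its local mean, a step which they postulated and tested numerically. They found that a packet of wavenumber $k$, passing between two constant states $\bar u$, preserves its amplitude and the quantity
$$q=\bar u-\tfrac32k^2 . \tag{1.2}$$
The relations are the same for a RW and a DSW, a property called hydrodynamic reciprocity (Maiden et al. 2018). Packets below a critical wavenumber $k_c$ can be trapped. In the mean field approximation, every packet trapped in a DSW eventually returns to the harmonic edge, with wavenumber tending to $k_c$. CEH left open both the justification of their approximation and the linear stability of the DSW.

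Kamchatnov & Shaykin (2021) subsequently followed packets along general simple waves. Ablowitz et al. (2023) described transmitted and trapped packets in a DSW by degenerate two-phase Whitham equations. Both treatments are formal. Rigorous long-time asymptotics are available for the background itself (Egorova et al. 2013; Andreiev et al. 2016; Egorova, Piorkowski & Teschl 2024). Those theorems concern fixed initial data and exclude the edges. They do not cover a packet whose width and initial distance are comparable with the observation time.

In this work we study the full linearisation of (1.1),
$$\varphi_t+(u\varphi)_x+\varphi_{xxx}=0,\qquad \varphi(x,0)=\varphi_0(x), \tag{1.3}$$
about the exact solution $u$ generated by a smooth step. We obtain three results.

- Theorem 1 solves (1.3) and bounds the solution for all time.
- Theorem 2, the main result, gives the modulation limit for all configurations, including the waveform inside the DSW. To our knowledge it is the first proof of the CEH laws.
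- Theorem 3 gives the final state inside the DSW, which lies beyond the modulation time scale.

Several ingredients are borrowed. Squared eigenfunction expansions for decaying backgrounds are due to Sachs (1983), and our bounds on $u$ use trace relations as in Gesztesy et al. (1995). Our phase function is the $g$-function of Egorova et al. (2013), and the resulting rays are the rigorous counterpart of the two-phase description of Ablowitz et al. (2023). The main new step, Lemma 3, deduces the WKB form of the eigenfunctions on the spectrum from the leading-order behaviour of $u$ alone.

The paper is organised as follows. Section 2 solves the linearised equation, and Sec. 3 derives its modulation limit. Section 4 applies the result to transmission and trapping and determines the final state. Conclusions are drawn in Sec. 5. The Appendix proves three lemmas.

## 2. Linear waves on an evolving step

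### 2.1 The hydrodynamic state

Let $u$ solve (1.1) with smooth initial datum $u_0\le1$, equal to $u_-=1$ for $x<-\ell$ and to $u_+=0$ for $x>\ell$. Other jumps reduce to this one by scaling and Galilean invariance. The solution exists for all real $t$ and differs from $u_0$ by a Schwartz function (Egorova, Grunert & Teschl 2009). For $t>0$ it develops a DSW. For $t<0$ it is the mirror image of a RW, because $u(-x,-t)$ also solves (1.1).

The DSW consists of the cnoidal waves
$$U_m=m-1+2\,\mathrm{dn}^2\!\Big(\frac{x-c_mt}{\sqrt6};m\Big),\qquad c_m=\frac{1+m}3 .$$
On the ray $x/t=s$, the parameter $m(s)$ is fixed by the relation of Gurevich & Pitaevskii (1974),
$$s=V(m)=c_m-\frac23\,\frac{m(1-m)K}{E-(1-m)K}, \tag{2.1}$$
where $K(m)$ and $E(m)$ are the complete elliptic integrals. We put $m=0$ for $s\le-1$ and $m=1$ for $s\ge2/3$. For $t<0$ we put $\bar u(s)=\min(1,\max(0,s))$.

We use the following published result.

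**Background asymptotics.** *Let $x_n/t_n\to s$. Along a subsequence, $u(x_n+x,t_n+t)$ converges to the following local state.*

- *If $t_n\to+\infty$, it is $1$ for $s<-1$, a translate of $U_{m(s)}$ for $-1<s<2/3$, and $0$ for $s>2/3$.*
- *If $t_n\to-\infty$ and $s\ne0,1$, it is the constant $\bar u(s)$.*

This is the leading-order content of Egorova, Piorkowski & Teschl (2024, Theorem 1.1) inside the DSW, of Egorova et al. (2013, §§3 and 6) outside it, and of Andreiev et al. (2016, Theorem 1.1) for the RW. These theorems require smoothness, exponential approach to $u_\pm$ and, in part, absence of a resonance. Our data satisfy these conditions and generate no solitons, since $W\neq0$ below. Relation (2.1) makes the cnoidal phase stationary in $m$, so the modulation is invisible on bounded sets.

### 2.2 Jost solutions

Equation (1.1) is the compatibility condition of
$$-6\psi_{xx}-u\psi=\lambda\psi,\qquad \psi_t=\tfrac13(2\lambda-u)\psi_x+\tfrac16u_x\psi . \tag{2.2}$$
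If $w$ is a product of two solutions, then $w_x$ solves the equation in (1.3), and
$$w_{xxx}+\tfrac23(u+\lambda)w_x+\tfrac13u_xw=0 . \tag{2.3}$$

For $\operatorname{Im}\lambda\ge0$, let $k_\pm=\sqrt{2(\lambda+u_\pm)/3}$, with principal square roots throughout. Let $f_\pm(x,t,\lambda)$ solve (2.2) with $f_\pm(x,0,\lambda)=e^{\pm ik_\pm x/2}$ for $\pm x>\ell$. For $\operatorname{Im}\lambda>0$ these solutions decay as $x\to\pm\infty$ at every time. They continue analytically across the real axis at every point other than $-u_\pm$.

The Wronskian $W=f_+f_{-,x}-f_{+,x}f_-$ is independent of $x$ and $t$. It has no zeros in $\operatorname{Im}\lambda\geq0$:

- Off $[-1,\infty)$, the condition $u_0\le1$ excludes eigenvalues.
- For $\lambda>-1$, the flux $\operatorname{Im}(\bar ff_x)$ is negative for $f_-$ and non-negative for $f_+$.
- For $\lambda=-1$, the function $f_-(x,0)$ is positive and non-decreasing, whereas $f_+$ decays.

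The diagonal Green's function $g=f_+f_-/W$ maps the upper half $\lambda$-plane into itself. The two fluxes give
$$\operatorname{Im}g=\frac{k_-|f_+|^2+\operatorname{Re}k_+\,|f_-|^2}{2|W|^2},\qquad\lambda\ge-1 . \tag{2.4}$$

Write $F^*(\lambda)=\overline{F(\bar\lambda)}$ and let $\sigma=\pm$. Near any real $\lambda>-u_\sigma$ with $\lambda\ne0$, the scattering relation reads
$$\frac{f_{-\sigma}}W=\frac i{k_\sigma}\big(f_\sigma^*+R_\sigma f_\sigma\big). \tag{2.5}$$
The reflection coefficient $R_\sigma$ is analytic there and independent of $x$ and $t$. For $\lambda>0$ it satisfies $|R_\sigma|<1$ and decays faster than any power of $\lambda$. On $(-1,0)$, $f_+$ is real and $|R_-|=1$.

**Lemma 1.** *All derivatives of $u$ are bounded on $\mathbb R^2$. The following statements hold uniformly in $(x,t)$.*

*(i) Every solution of (2.3) satisfies*
$$|\partial_x^jw(x)|\le C_j(1+|\lambda|)^{(j+1)/2}\int_{x-1}^{x+1}|w|\,dy . \tag{2.6}$$

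*(ii) One has $\int(1+\lambda^2)^{-1}\operatorname{Im}g\,d\lambda\le C$. For bounded $\lambda$, one has $|g|\le C/\operatorname{Im}\lambda$ and $|f_\pm|\le Ce^{C(|x|+|t|)}$, the latter also for the local analytic continuations.*

*(iii) On compact subsets of $\operatorname{Im}\lambda>0$, the functions $g$, $1/g$ and $\nabla_{x,t}\log f_\pm$ are bounded. They converge to those of the local state whenever the translates of $u$ converge.*

### 2.3 Exact solution of the linearised equation

For real $\varphi_0\in C_c^\infty(\mathbb R)$, define
$$b(\lambda)=\frac1{W^2}\int\varphi_0(y)f_-(y,0,\lambda)^2dy,\qquad H(\lambda)=\int\varphi_0(y)\operatorname{Re}g(y,0,\lambda)\,dy .$$
Put $\beta=2|H|$ on $(-1,0)$ and $\beta=2|W^2b|/k_-$ on $(0,\infty)$.

**Theorem 1.** *The solution of (1.3) is*
$$\varphi(x,t)=-\frac1{3\pi}\,\partial_x\int_{-1}^\infty\operatorname{Im}\big[b(\lambda)f_+(x,t,\lambda)^2\big]\,d\lambda . \tag{2.7}$$
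*It is bounded on $\mathbb R^2$ together with all its derivatives, and*
$$\sup_{x,t}|\varphi|\le C\sup_\lambda\,(1+|\lambda|)^3\beta(\lambda). \tag{2.8}$$

*Proof.* On $(-1,0)$, (2.4) gives $\operatorname{Im}(f_-/W)=k_-f_+/(2|W|^2)$. Hence $\operatorname{Im}(f_-^2/W^2)=k_-\operatorname{Re}g/|W|^2$, and
$$\operatorname{Im}[bf_+^2]=2H(\lambda)\operatorname{Im}g(x,t,\lambda),\qquad-1<\lambda<0 . \tag{2.9}$$
For $\lambda>0$, (2.4) gives $|bf_+^2|\le\beta\operatorname{Im}g$.

The function $\beta$ is bounded. It decays faster than any power, by integration by parts in the high-energy WKB expansion of $f_-(y,0,\lambda)$. Lemma 1(i),(ii) now justifies differentiation under the integral and gives all the bounds. In particular, (2.7) solves the linearised equation.

To check the initial condition, set
$$A=\frac{f_+(x,t)f_-(y,0)}W,\qquad\tilde A=\frac{f_-(x,t)f_+(y,0)}W .$$
The difference $A-\tilde A$ is an entry of the transfer matrix of (2.2), so it is real for real $\lambda$. Therefore
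$$\operatorname{Im}A^2=\operatorname{Im}\big[2g(x,t)g(y,0)-\tilde A^2\big]. \tag{2.10}$$

Take $t=0$ and deform $[-\Lambda,\Lambda]$ to the upper semicircle. For $y<x$,
$$A^2=-k_+^{-2}e^{ik_+(x-y)}\big(1+O(\Lambda^{-1/2})\big)$$
on the semicircle, so its integral tends to zero. For $y>x$ the same is true of $\tilde A^2$, while $2g(x)g(y)\sim-3/\lambda$ contributes $3\pi i$. Thus
$$\int_{-\Lambda}^\Lambda\operatorname{Im}A^2\,d\lambda\longrightarrow3\pi\,\mathbf 1_{y>x},$$
boundedly for $x,y$ in compact sets. The integrand vanishes for $\lambda<-1$. The integral in (2.7) therefore equals $3\pi\int_x^\infty\varphi_0\,dy$ at $t=0$, as required.

Uniqueness among solutions with bounded derivatives follows by duality with the Schwartz solutions of the adjoint equation. ∎

## 3. Modulation dynamics without the mean field approximation

### 3.1 Local phase and adiabatic invariant

Introduce slow variables $X=\varepsilon x$ and $T=\varepsilon t$. To each point $(X,T)$ attach the local state of Sec. 2.1. On an edge ray, and at $T=0$, use the adjacent constant state.

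On a local state, the square of the right-decaying solution of (2.2) is $e^{i(kx-\omega t)}$ times a periodic travelling wave. For a constant state $\bar u$,
$$k=\sqrt{2(\lambda+\bar u)/3},\qquad\omega=\bar uk-k^3,\qquad g=i/k . \tag{3.1}$$
For $U_m$, put $P=\lambda(\lambda+m)(\lambda+1)$, $\sqrt P=\sqrt\lambda\sqrt{\lambda+m}\sqrt{\lambda+1}$ and $\mu=(U_m-1-m)/2$. The standard one-gap formulas are
$$g=i\sqrt{\tfrac32}\,\frac{\lambda-\mu}{\sqrt P},\qquad k=\Big\langle\frac ig\Big\rangle,\qquad k_\lambda=\frac{\lambda+1-E/K}{\sqrt{6P}},\qquad\omega=c_mk-\frac{4\sqrt P}{3\sqrt6}, \tag{3.2}$$
where $\langle\cdot\rangle$ is the period average. The spectral bands are $(-1,-m)$ and $(0,\infty)$.

Define $\Theta(\lambda;X,T)=kX-\omega T$. Inside the DSW, $\sqrt{6P}\,\Theta_\lambda$ is a quadratic polynomial in $\lambda$, and (2.1) says that it vanishes at $\lambda=-m$. Factorising it gives
$$\Theta_\lambda=\begin{cases}\big(X+(1-m+2\lambda)T\big)\dfrac{\sqrt{\lambda+m}}{\sqrt6\sqrt\lambda\sqrt{\lambda+1}},&T\ge0,\\[3mm]\dfrac{X+(\bar u+2\lambda)T}{\sqrt{6(\lambda+\bar u)}},&T\le0 .\end{cases} \tag{3.3}$$
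The first line also covers the outer regions, where $m=0$ or $m=1$. Away from $\lambda=-1,0$, the function $\Theta_\lambda$ is continuous up to the real axis. In a band, $\Theta$ is real and continues analytically.

In the rest of $(-1,0)$, $\Theta_\lambda$ is imaginary and
$$\operatorname{Im}\Theta\ge0 . \tag{3.4}$$
For constant states this follows from $\operatorname{Im}\Theta=|k|(X-\bar uT-|k|^2T)$. Inside the DSW, $\Theta$ is real at both ends of the gap $(-m,0)$, so the linear factor in (3.3) vanishes in the gap. Then $\operatorname{Im}\Theta_\lambda$ changes sign once, from positive to negative, which gives (3.4). The location of the zero also shows that
$$V(m)+1-3m<0<V(m)+1-m,\qquad0<m<1 . \tag{3.5}$$

Now consider a packet of wavenumber $k_0>0$, placed on the side $\sigma$ of the step. Put
$$q=u_\sigma-\tfrac32k_0^2,\qquad\lambda_0=-q .$$
The invariant (1.2) is thus minus the spectral parameter. We exclude the critical value $q=0$, which corresponds to $\sigma=-$ and $k_0=k_c=\sqrt{2/3}$.

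Define the ray label $Y=3k_0\operatorname{Re}\Theta_\lambda(\lambda_0)$. Explicitly,
$$Y(X,T)=\begin{cases}\big(X+(1-m-2q)T\big)\Big(\dfrac{m-q}{u_{-\sigma}-q}\Big)^{1/2},&T\ge0,\\[3mm]\big(X+(\bar u-2q)T\big)\Big(\dfrac{u_\sigma-q}{\bar u-q}\Big)^{1/2},&T\le0,\end{cases} \tag{3.6}$$
when $\lambda_0$ lies in a band, and $Y=0$ otherwise. The function $Y$ is continuous, and $Y(X,0)=X$ for $\sigma X>0$.

### 3.2 The modulation limit

The solution $f_\sigma(x,t,\lambda_0)$ has flux $\sigma k_0/2$ and so never vanishes. Write
$$f_\sigma(x,t,\lambda_0)^2=Ne^{i\sigma\vartheta},\qquad N>0,\qquad\vartheta_x=k_0/N .$$

**Theorem 2.** *Let $q\ne0$ and $\varphi_0=a(\varepsilon x)\cos k_0x$, where $a\in C_c^\infty$ is real and supported in $\sigma X>0$. As $\varepsilon\to0$,*
$$\varphi(x,t)=a\big(Y(\varepsilon x,\varepsilon t)\big)\Big[\cos\vartheta+\frac{N_x}{k_0}\sin\vartheta\Big]+o(1), \tag{3.7}$$
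*uniformly for $(\varepsilon x,\varepsilon t)$ in any bounded subset of $\mathbb R^2$.*

*Where $\sigma Y>0$, one has $\varepsilon\vartheta\to\Theta(\lambda_0)$. At such points with $T\ne0$, off the edge rays, the carrier is as follows. On a constant local state, which includes the RW,*
$$\vartheta_x=\sqrt{2(\bar u-q)/3}+o(1),\qquad N_x=o(1). \tag{3.8}$$
*Inside the DSW, with $P_0=q(q-m)(1-q)$,*
$$\vartheta_x=\frac{\sqrt{8P_0/3}}{|1+m-2q-u|}+o(1),\qquad\frac{N_x}{k_0}=\operatorname{sgn}(q)\sqrt{\frac3{8P_0}}\;u_x+o(1). \tag{3.9}$$

It is enough to argue along sequences $\varepsilon\to0$ with $(\varepsilon x,\varepsilon t)\to(X,T)$. The next two lemmas refer to such sequences. The limit point $(X,T)$ is arbitrary and may lie on an edge.

**Lemma 2.** *Locally uniformly in $\operatorname{Im}\lambda>0$, one has $\varepsilon\log f_\pm^2\to\pm i\Theta$.*

*Let $\lambda_0>-1$ with $\lambda_0\ne0$. If $\lambda_0$ is in a band, then on a small closed upper half-disc about it,*
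$$\varepsilon\log|f_\pm|^2\le\mp\operatorname{Im}\Theta+o(1), \tag{3.10}$$
*and $\varepsilon\log|f_\pm|^2\le C|\operatorname{Im}\lambda|+o(1)$ on the full disc. For $f_+$, (3.10) also holds if $\lambda_0$ is not in a band.*

**Lemma 3.** *Let $\lambda_0>-u_\sigma$, $\lambda_0\ne0$, and suppose that $\sigma\operatorname{Re}\Theta_\lambda(\lambda_0;X,T)>0$. Put $f=f_\sigma$ and $G=ff^*$. There is a fixed disc about $\lambda_0$ on which, for small $\varepsilon$:*

*(i) $G$, $1/G$, $G_x$ and $G_{xx}$ are uniformly bounded;*

*(ii) $f^2=e^{iS_\varepsilon/\varepsilon}$, where $S_\varepsilon$ is analytic and $S_\varepsilon\to\sigma\Theta$ uniformly;*

*(iii) $G+ik_\sigma g\to0$ at points with $\operatorname{Im}\lambda>0$.*

### 3.3 Proof of Theorem 2

Write $f=f_\sigma$, $\psi=f_{-\sigma}$ and $R=R_\sigma$. Let $I=[\lambda_0-r,\lambda_0+r]$ with $r$ small. Set
$$\hat a(z)=\int a(Z)e^{i\sigma zZ}dZ,\qquad d=\operatorname{dist}(0,\operatorname{supp}a).$$
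For small $\varepsilon$, $u_0=u_\sigma$ on the support of $\varphi_0$. Hence
$$B(\lambda):=\int\varphi_0f(y,0,\lambda)^2dy=\frac1{2\varepsilon}\Big[\hat a\Big(\frac{k_\sigma-k_0}\varepsilon\Big)+\hat a\Big(\frac{k_\sigma+k_0}\varepsilon\Big)\Big].$$
This function is analytic in the upper half-plane, where $|B|\le C\varepsilon^{-1}e^{-d\operatorname{Im}k_\sigma/\varepsilon}$.

*Step 1: reduction to $I$.* We claim that $(1+|\lambda|)^3\beta=O(\varepsilon^\infty)$ outside $I$.

For bounded $\lambda$, let $w=g(y,0,\lambda)$ if $\lambda<0$, and $w=f_-(y,0,\lambda)^2$ if $\lambda>0$. On the support of $a(\varepsilon y)$, the function $w$ is $O(\varepsilon^{-2})$ and is annihilated by $\partial_y^3+k_\sigma^2\partial_y$. The symbol of this operator at $\pm k_0$ is bounded away from zero. Successive approximation therefore gives
$$\varphi_0=(\partial_y^3+k_\sigma^2\partial_y)\chi+O(\varepsilon^j)$$
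for any $j$, with both terms supported in the support of $a(\varepsilon y)$. Integration by parts yields $\int\varphi_0w\,dy=O(\varepsilon^\infty)$. For large $\lambda$, the claim follows from the formula for $B$, from (2.5) and from the decay of $R$.

By the estimate that gave (2.8), we may restrict (2.7) to $I$. If $\sigma=+$, we also apply (2.10), using $g(y,0)=i(1+Re^{ik_+y})/k_+$ on the support of $\varphi_0$ and $\int\varphi_0\,dy=O(\varepsilon^\infty)$. The result is
$$\varphi=\frac\sigma{3\pi}\operatorname{Im}\int_IB\,\frac{\partial_x\psi^2}{W^2}\,d\lambda-\frac{1+\sigma}{3\pi}\operatorname{Im}\int_IB\,\frac{iR}{k_\sigma}\,g_x\,d\lambda+O(\varepsilon^\infty). \tag{3.11}$$
By (2.4) and Lemma 1, $\partial_x\psi^2$ is bounded in $L^1(I)$. So are $g$ and $g_x$ when $\sigma=+$, since then $I\subset(0,\infty)$.

*Step 2: a contour estimate.* Let $F$ be analytic near the closed upper half-disc over $I$. Suppose that $\int_I|F|\,d\lambda\le C$ and that $\varepsilon\log|F|\le\nu\operatorname{Im}\lambda+o(1)$ on the half-disc, where $\nu<d/(6k_0)$. We show that $\int_IBF\,d\lambda\to0$ if $r$ is small.

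Insert the factor $h=\exp(-(\lambda-\lambda_0)^4/\varepsilon)$. On $I$ we have $|B|\le C\varepsilon^{-1}(1+|\lambda-\lambda_0|/\varepsilon)^{-4}$, so $|B(1-h)|\le C\varepsilon^2$. The insertion thus changes the integral by $O(\varepsilon^2)$.

Now deform $I$ to the semicircle $\lambda=\lambda_0+re^{i\theta}$. Since $k_\sigma'(\lambda_0)=1/(3k_0)$,
$$\varepsilon\log|hBF|\le-r^4\cos4\theta-cr\sin\theta+o(1),$$
with $c>0$ independent of $r$. For small $r$, the right side is negative uniformly in $\theta\in[0,\pi]$. This proves the assertion.

By (3.10) and (2.6), the estimate applies with $\nu=0$ to the second term of (3.11), which is present only for $\sigma=+$. That term therefore tends to zero.

*Step 3: the case $\sigma Y\le0$.* On $I$ we have $\operatorname{Im}(\sigma\Theta)\le0$, by (3.4) if $\lambda_0<0$ and by reality of $\Theta$ if $\lambda_0>0$. For any $\nu>0$, we also have $\operatorname{Re}(\sigma\Theta_\lambda)\le\nu$ on the half-disc once $r$ is small. Hence $\operatorname{Im}(\sigma\Theta)\le\nu\operatorname{Im}\lambda$ there.

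By (3.10) and (2.6), Step 2 applies to the first term of (3.11), so $\varphi\to0$. This agrees with (3.7), because $a(Y)$ vanishes near $(X,T)$.

*Step 4: the case $\sigma Y>0$.* By (2.5),
$$\psi^2/W^2=-k_\sigma^{-2}\big(f^{*2}+2RG+R^2f^2\big).$$
The Wronskian of $f$ and $f^*$ gives $\partial_xf^2=f^2(G_x+i\sigma k_\sigma)/G$.

Put $k_\sigma=k_0+\varepsilon z$, so that $d\lambda=3k_\sigma\varepsilon\,dz$. By Lemma 3, $\partial_xf^2$ and $G_x$ are bounded on $I$. For fixed $z$,
$$\partial_xf^2(\lambda)=e^{i\sigma zY}\partial_xf^2(\lambda_0)+o(1),\qquad G_x(\lambda)=G_x(\lambda_0)+o(1).$$
Dominated convergence and Fourier inversion give
$$\int_IB\,\frac{\partial_x\psi^2}{W^2}\,d\lambda=-\frac{3\pi}{k_0}\Big[a(Y)\,\partial_x\bar f^{\,2}+2R\,a(0)\,G_x+R^2a(-Y)\,\partial_xf^2\Big]_{\lambda_0}+o(1).$$
The support condition gives $a(0)=a(-Y)=0$. Hence
$$\varphi=k_0^{-1}a(Y)\,\partial_x(N\sin\vartheta)+o(1),$$
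which is (3.7).

Lemma 3(ii) gives the limit of $\varepsilon\vartheta$. By Lemma 3(i),(iii), Lemma 1(iii) and Vitali's theorem, $N=G(\lambda_0)$ converges to the boundary value of $-ik_0g$ for the local state. This holds at all bounded shifts of $x$, and $G_{xx}$ is bounded, so $N_x$ converges as well. Substitution of (3.1) and (3.2) gives (3.8) and (3.9). ∎

## 4. Interaction of wavepackets with RWs and DSWs

### 4.1 Transmission conditions and hydrodynamic reciprocity

By (3.7), the envelope is carried along the level curves of $Y$. Formula (3.6) then gives the classification in Table 1.

| State | Packet on $u_-=1$ | Packet on $u_+=0$ |
|---|---|---|
| DSW ($T>0$) | no interaction if $k_0>k_c$; trapped if $k_0<k_c$ | always transmitted |
| RW ($T<0$) | transmitted if $k_0>k_c$; trapped if $k_0<k_c$ | no interaction |

*Table 1. Interaction configurations. The RW is viewed in its mirror image.*

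Suppose that $q<0$ and that the packet has reached the opposite constant state $u_{-\sigma}$. Theorem 2 gives
$$\varphi=a\Big(\frac{k_0}{k_1}(X-v_1T)\Big)\cos\vartheta+o(1),\qquad\vartheta_x=k_1+o(1), \tag{4.1}$$
where
$$u_{-\sigma}-\tfrac32k_1^2=u_\sigma-\tfrac32k_0^2,\qquad v_1=u_{-\sigma}-3k_1^2 .$$
The amplitude is unchanged. The width and the effective starting position are both multiplied by $k_1/k_0$, so the integral of the squared envelope divided by the wavenumber is conserved. Formula (4.1) is the same for the RW and the DSW. These are the transmission, phase shift, wave action and reciprocity laws of CEH.

Inside the DSW, however, the packet is not a locally sinusoidal wave on the mean flow. By (3.9), its wavenumber varies by order one over each cnoidal period, and it has an order-one component proportional to $u_x$.

### 4.2 Wavepacket–rarefaction wave interaction

Let $\sigma=-$ and $T<0$. Inside the fan, $Y=2T\sqrt{(\bar u-q)(1-q)}$. The ray $Y=Y_0$ and its wavenumber are
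$$X=qT+\frac{Y_0^2}{6k_0^2T},\qquad k=\frac{|Y_0|}{3k_0|T|}.$$
This proves the trajectory found by CEH. If $0<q<1$, the ray never leaves the fan. Its wavenumber tends to zero, while its amplitude stays equal to $a(Y_0)$ on the modulation scale.

### 4.3 Wavepacket–DSW interaction: trapping

Let $\sigma=-$, $0<q<1$ and $T>0$. Inside the DSW, the ray $Y=Y_0<0$ is
$$T=\frac{Y_0}{\big(V(m)+1-m-2q\big)\sqrt{1-m/q}},\qquad X=V(m)T,\qquad0\le m<q . \tag{4.2}$$
By (3.5), the denominator is negative, and it tends to zero only as $m\to q$. Consequently
$$\frac XT\to V(q)\in\big(-1,\tfrac23\big)\qquad\text{as }T\to\infty .$$
In the same limit, $\lambda_0$ approaches the band edge $-m$. The averaged wavenumber $k$ therefore tends to $\pi/(\sqrt6K(q))$, the wavenumber of the local cnoidal wave.

Packets with different initial wavenumbers thus settle on different interior rays, each in Bragg resonance with the DSW. The common attractor at the harmonic edge predicted by CEH is an artefact of the mean field approximation.

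The packet is also amplified. By (3.7) and (3.9), its envelope is
$$|a(Y_0)|\Big(1+\frac{3u_x^2}{8P_0}\Big)^{1/2},\qquad\frac1{\sqrt{P_0}}\sim\frac{3q-1-V(q)}{q\sqrt{1-q}\,|Y_0|}\;T\quad(T\to\infty). \tag{4.3}$$
Here $\varepsilon\to0$ is taken first. The wavenumber $k$ differs from the cnoidal wavenumber by a non-zero amount of order $1/T$. The phase $\vartheta$ therefore drifts slowly relative to the crests, and the envelope is asymptotically attained. The amplitude grows linearly in $T$.

### 4.4 The final state

By Theorem 1, this growth must stop for each fixed $\varepsilon$. The next result identifies what remains.

**Theorem 3.** *Fix a real $\varphi_0\in C_c^\infty$. As $t\to+\infty$, uniformly for $x/t$ in compact subsets of $(-1,2/3)$,*
$$\varphi(x,t)=\delta\big(m(x/t)\big)\,u_x(x,t)+o(1),\qquad\delta(m)=-\frac1{\sqrt6\,\pi}\int_{-1}^{-m}\frac{H(\lambda)\,d\lambda}{\sqrt{\lambda(\lambda+m)(\lambda+1)}}, \tag{4.4}$$
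*with the positive square root. Unless $H\equiv0$ on $(-1,0)$,*
$$\liminf_{t\to\infty}\,t^{-1/2}\|\varphi(\cdot,t)\|_{L^2}>0 .$$

*Proof.* Take a sequence along which the translates of $u$ converge to a cnoidal wave. By Lemma 1(iii), the measures $\operatorname{Im}g\,d\lambda$ converge vaguely to the measure given by (3.2), which has no atoms. Its density on $(-1,0)$ is $\sqrt{3/2}\,(\mu-\lambda)/\sqrt{|P|}$ for $\lambda<-m$, and zero for $\lambda>-m$.

Since $H$ is continuous on $[-1,0]$, (2.9) shows that the part $\lambda<0$ of the integral in (2.7) converges to
$$\sqrt6\int_{-1}^{-m}H\,\frac{\mu-\lambda}{\sqrt{|P|}}\,d\lambda .$$

For $\lambda>0$, (3.3) and (3.5) give $\Theta_\lambda>0$. Lemma 3 therefore applies with $\sigma=+$ and $\varepsilon=1/t$ near every positive $\lambda$. There $f_+^2=e^{itS_\varepsilon}$ is bounded and $S_\varepsilon'$ converges to a non-vanishing function. Integration by parts shows that $f_+^2$ tends weakly to zero. Small neighbourhoods of $0$ and $\infty$ contribute arbitrarily little, because $|bf_+^2|\le\beta\operatorname{Im}g$. The part $\lambda>0$ thus tends to zero.

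These limits hold at all bounded shifts of $x$, and the second $x$-derivatives are bounded, so we may differentiate. Since $\mu_x$ is half the slope of the cnoidal wave, we obtain (4.4).

Finally, $\delta$ is a multiple of the Abel transform of the integrable function $H/\sqrt{|\lambda|(1+\lambda)}$, and this transform is injective. If $H\not\equiv0$, then $|\delta|$ is bounded below on an interval of rays. These rays occupy a length proportional to $t$, on which the local mean of $u_x^2$ is bounded below. ∎

As a check, take $\varphi_0=u_0'$. Integrating (2.3) with $w=g$ gives $\int u_0'g\,dy=3i(k_+-k_-)$, so $H=-\sqrt{6|\lambda|}$ on $(-1,0)$. Then $\delta\equiv1$, in agreement with the exact solution $\varphi=u_x$.

For a packet with $q<0$, Step 1 of Sec. 3.3 gives $H=O(\varepsilon^\infty)$ on $(-1,0)$. A transmitted packet therefore leaves a negligible trace at linear order.

For a trapped packet, $H=\operatorname{Re}(iR_-B/k_-)+O(\varepsilon^\infty)$ near $\lambda_0$, and $H=O(\varepsilon^\infty)$ elsewhere on $(-1,0)$. Put $m=q+3k_0\varepsilon\zeta$ and $k_-=k_0+\varepsilon z$ in (4.4). Using $\int_0^\infty e^{ivZ}v^{-1/2}dv=e^{-i\pi/4}\sqrt{\pi/|Z|}$ for $Z<0$, we find, for fixed $\zeta$,
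$$\delta=-\frac{\operatorname{Re}\Big[e^{i\pi/4}R_-(-q)\displaystyle\int a(Z)\,|Z|^{-1/2}e^{i\zeta Z}\,dZ\Big]+o(1)}{\sqrt{8\pi\,\varepsilon\,k_0\,q(1-q)}} . \tag{4.5}$$
Because $a$ is supported on a half-line and $|R_-|=1$, the leading term is not identically zero unless $a\equiv0$.

A perturbation $\delta\,u_x$ is an infinitesimal displacement of the crests. The DSW therefore stores a weighted Fourier transform of the trapped envelope, permanently, near the ray $x/t=V(q)$. The stored perturbation exceeds the incident amplitude by a factor of order $\varepsilon^{-1/2}$.

CEH noticed a component shaped like $u_x$ in their simulations of trapping and attributed it to a phase shift of the DSW. Formulas (3.9) and (4.4) determine components of this form. Related effects are known for localised perturbations of unmodulated cnoidal waves (Rodrigues 2018) and for the dependence of the nonlinear DSW phase on scattering data (Egorova, Piorkowski & Teschl 2024).

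## 5. Conclusions and Outlook

We have derived the interaction of a linear wavepacket with a RW or a DSW directly from the linearised KdV equation. The transmission laws of the mean field theory are exact in the modulation limit, and so is their reciprocity. Reciprocity does not extend to the dynamics of trapped packets. On the modulation scale, a RW lengthens a trapped wave at fixed amplitude, whereas a DSW brings it into Bragg resonance and amplifies it. At later times the DSW retains it as a phase modulation.

The results have definite limits. They are linear, they exclude the critical wavenumber, and the errors are $o(1)$ without a rate. The carrier phase $\vartheta$ is defined exactly, but only its gradient and leading term are evaluated. Unlike the formal theory of CEH, the proofs use integrability, so they say nothing about reciprocity in non-integrable models.

Two further problems are suggested by (4.3) and (4.5). One is the crossover between the growing packet and its final state. The other is the nonlinear regime for a trapped packet of amplitude comparable with $\varepsilon^{1/2}$, for which the predicted displacement is comparable with a wavelength.

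## Appendix A. Estimates for the Jost solutions

### A.1 Proof of Lemma 1

The function $-ik_+g$ is analytic and non-zero in the upper half-plane, has bounded argument, and tends to $1$ as $\lambda\to i\infty$. Hence
$$\log(-ik_+g)=\frac1\pi\int\frac{\xi(x,t,\lambda')}{\lambda'-\lambda}\,d\lambda', \tag{A.1}$$
where $\xi$ is its boundary argument. We have $\xi=0$ for $\lambda'<-1$ and $|\xi|\le\pi$ on $(-1,0)$. For $\lambda'>0$, (2.5) gives $-ik_+g=|f_+|^2+R_+f_+^2$, so $|\xi|\le\frac\pi2|R_+|$. All moments of $\xi$ are therefore bounded uniformly in $(x,t)$.

Up to constant factors, these moments are the coefficients of the expansion of (A.1) as $\lambda\to-\infty$. The $j$th coefficient is a non-zero multiple of $\partial_x^{2j-2}u$ plus a polynomial in derivatives of order at most $2j-4$ (Gesztesy et al. 1995). Induction and interpolation bound all $x$-derivatives of $u$, and (1.1) then bounds the $t$-derivatives.

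Statement (i) is the interior estimate for (2.3) after rescaling $x$ by $(1+|\lambda|)^{1/2}$. Formula (A.1) bounds $g$ and $1/g$ on compact subsets of the upper half-plane. The Herglotz representation then gives the bounds on $g$ in (ii). The bound on $f_\pm$ follows by integrating (2.2) from $(0,0)$.

Statement (iii) follows from $f_{\pm,x}/f_\pm=(g_x\mp1)/(2g)$, from (2.2), and from the continuity of the Green's function under locally uniform convergence of uniformly bounded potentials. ∎

### A.2 Proof of Lemma 2

Fix a ray $x=st$, $t>0$, that is not an edge, and a duration $\tau$. Consider the increment of $\log f_+^2$ along the ray between times $t$ and $t+\tau$. By Sec. 2.1 and Lemma 1(iii), it differs by $o(1)$, as $t\to\infty$, from the increment for a translate of the local state. The latter is $i\tau\Theta(\lambda;s,1)+O(1)$, uniformly in $\tau$ and in the translate.

Summing the increments and then letting $\tau\to\infty$ proves convergence on the ray. Negative times are treated in the same way. The functions $\varepsilon\log f_+^2$ are uniformly Lipschitz in $(X,T)$, so the convergence extends to the edges and to $T=0$ and is locally uniform. The result for $f_-$ follows from $f_+f_-=Wg$.

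On a small full disc, $\varepsilon\log|f_\pm|^2$ is subharmonic and uniformly bounded above. In the lower half-disc, $f_\pm$ are linear combinations of $f_+^*$ and $f_-^*$ with bounded coefficients independent of $(x,t)$. This gives the asymptotic majorant $|\operatorname{Im}\Theta(\bar\lambda)|$ there. In a band, it joins continuously to $\mp\operatorname{Im}\Theta$. If $\lambda_0<0$, then $f_+=f_+^*$, and for $f_+$ we may instead use the even reflection of $-\operatorname{Im}\Theta$.

In each case we have a continuous majorant, valid locally uniformly off the real axis. The sub-mean-value inequality on small discs extends it uniformly to the axis, since a thin strip has small area. ∎

### A.3 Proof of Lemma 3

The hypothesis places $\lambda_0$ in a band. By Lemma 2, there are $r,\nu>0$ such that
$$\varepsilon\log|f|^2\le-2\nu\operatorname{Im}\lambda+o(1)$$
on the rectangle $Q=\{|\operatorname{Re}\lambda-\lambda_0|\le r,\ 0\le\operatorname{Im}\lambda\le r\}$. By (2.5),
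$$G=-ik_\sigma g-R_\sigma f^2\quad\text{on }Q. \tag{A.2}$$
This already proves (iii).

*A polynomial bound.* Fix a real $\lambda_1$ with $|\lambda_1-\lambda_0|\le r/2$, and put
$$h=\exp\Big(-\frac{\nu(\lambda-\lambda_1)^2}{2r\varepsilon}\Big).$$
Let $M$ be the maximum of $|hf^2|=|hG|$ on the real side of $Q$. The function $hf^2e^{-i\nu\lambda/\varepsilon}$ is exponentially small on the other three sides. The maximum principle gives
$$|hf^2|\le(M+1)e^{-\nu\operatorname{Im}\lambda/\varepsilon}\quad\text{on }Q. \tag{A.3}$$

Next consider $hG$ on the thin rectangle $|\operatorname{Re}\lambda-\lambda_0|\le r$, $|\operatorname{Im}\lambda|\le\kappa\varepsilon$, with $\kappa$ fixed. On its top side, (A.2), (A.3) and Lemma 1(ii) give
$$|hG|\le\frac C{\kappa\varepsilon}+C(M+1)e^{-\nu\kappa}.$$
The same bound holds on the bottom side, because $(hG)^*=hG$. On the short sides, $h$ is exponentially small and $|G|\le e^{o(1)/\varepsilon}$ by Lemma 2. The maximum principle therefore yields
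$$M\le\frac C{\kappa\varepsilon}+C(M+1)e^{-\nu\kappa}+1 .$$
Choosing $\kappa$ large gives $M\le C/\varepsilon$, uniformly in $\lambda_1$. Since $|h(\lambda_1+iy)|\ge1$, (A.3) now implies
$$|f(\lambda_1+iy)|^2\le C\varepsilon^{-1}e^{-\nu y/\varepsilon}\le C/y,\qquad0<y\le r .$$

*A uniform bound.* By (A.2) and $G^*=G$, it follows that $|G|\le C/|\operatorname{Im}\lambda|$ on the rectangle $|\operatorname{Re}\lambda-\lambda_0|\le r/2$, $|\operatorname{Im}\lambda|\le r$. Applying the maximum principle there to $((\lambda-\lambda_0)^2-r^2/4)\,G$ bounds $G$ uniformly near $\lambda_0$.

All these estimates are uniform under bounded shifts of $x$. Hence (2.6) bounds $G_x$ and $G_{xx}$, and (2.2) bounds $f_x$ for real $\lambda$. For real $\lambda$, the flux identity gives $|f||f_x|\ge k_\sigma/2$, so $G=|f|^2\ge c>0$. By equicontinuity, $|G|\ge c/2$ on a fixed complex disc. This proves (i).

In particular, $f$ has no zeros on this disc, so $S_\varepsilon=-i\varepsilon\log f^2$ is analytic there. Its imaginary part is bounded below by Lemma 1(ii), and it converges to $\sigma\Theta$ in the upper half-disc by Lemma 2. Vitali's theorem gives (ii) on a smaller disc. ∎
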